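\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Dav}{\mathsf{D}}
\newcommand{\dav}{\mathsf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\exc}{exc}

\numberwithin{equation}{section}

\begin{document}

\title[On the Alon--Friedland--Kalai theorem]{On the prime power hypothesis in the Alon--Friedland--Kalai theorem on regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If $k$ is a prime power, then each graph with maximum degree at most $2k-1$ and average degree greater than $2k-2$ has a $k$-regular subgraph. This is a theorem of Alon, Friedland, and Kalai, and Alon recorded as open whether it holds for every $k$. We show that it fails for every $k\ge 2$ that is not a prime power. It fails even for bipartite graphs of arbitrarily large girth, and by a number of edges linear in the order. For odd $k$ we also obtain counterexamples, with parallel edges, in which each degree is $2k-3$, $2k-2$, or $2k-1$. The proofs combine the recent disproof of the van Emde Boas--Kruyswijk conjecture with a construction that converts zero-sumfree sequences over $C_k^r$ into graphs of maximum degree at most $2k-1$.
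\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A graph is called $k$-regular if it is non-empty and each of its vertices has degree $k$. Throughout, graphs are finite and loopless, and they may have parallel edges unless they are called simple.

The search for degree conditions that force a $k$-regular subgraph has a long history. Tashkinov \cite{tash} proved the conjecture of Berge and Sauer that each simple $4$-regular graph has a $3$-regular subgraph. In 1984, Alon, Friedland, and Kalai \cite{afk} brought zero-sum theory to the subject. By their work, the following assertion is true whenever $k$ is a prime power.
\begin{quote}
$(\mathrm{A}_k)$ \ \emph{Each graph with maximum degree at most $2k-1$ and average degree greater than $2k-2$ has a $k$-regular subgraph.}
\end{quote}
Their results became a basic tool for the Erd\H{o}s--Sauer problem (see \cite{pyber,js}), and $(\mathrm{A}_p)$ for primes $p$ is one of the standard applications of the Combinatorial Nullstellensatz \cite[Theorem 6.1]{alon}. Directly after that theorem, Alon points out that it is not known whether the assertion holds for every integer.

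The proof in \cite{afk} rests on Olson's formula $\Dav(C_k^r)=r(k-1)+1$ for the Davenport constant, valid for prime powers $k$. Van Emde Boas and Kruyswijk conjectured this formula for all $k$. It would imply the conjecture \cite[Conjecture 3.7]{afk} that each graph of average degree greater than $2k-2$ has a non-empty set of edges inducing only degrees divisible by $k$, and this in turn would imply $(\mathrm{A}_k)$. Very recently, Gao, Geroldinger, Wang, and Zeng \cite{ggwz} disproved the first conjecture for each $k$ that is not a prime power, and counterexamples to the second one are given in \cite{div}. The failure of these two conjectures does not in itself decide $(\mathrm{A}_k)$, the weakest of the three assertions. They allow arbitrarily large degrees, while in $(\mathrm{A}_k)$ the maximum degree exceeds the average degree by less than one.

We now describe our results. First, we answer Alon's question for every $k \ge 2$ (see Corollary \ref{co_char}):
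\[
(\mathrm{A}_k) \text{ \emph{holds if and only if} } k \text{ \emph{is a prime power.}}
\]
More precisely, let $k$ not be a prime power and let $g\ge 3$. For all large $n$ we construct a simple bipartite graph of order $n$, girth at least $g$, maximum degree $2k-1$, and average degree greater than
\[
2k-2+\frac{1}{500\,g\,k^5}
\]
that has no $k$-regular subgraph (see Theorem \ref{thm_girth}). For example, there are simple bipartite graphs with maximum degree $11$ and average degree greater than $10$ that have no $6$-regular subgraph.

Second, we show that the degrees can be bounded from below as well. If $k$ is odd and not a prime power, then $(\mathrm{A}_k)$ fails for graphs, with parallel edges, whose degrees all lie in $\{2k-3,2k-2,2k-1\}$ (see Theorem \ref{thm_three}).

The arithmetic input of our constructions is the theorem of \cite{ggwz}, recalled in Section \ref{sec_prel}. Our contribution is the passage from an arbitrary zero-sumfree sequence to graphs of maximum degree $2k-1$. Its main step, in Section \ref{sec_construction}, spreads a congruence modulo $k$ with any number of summands over vertices of degree at most $2k-1$, at exactly the cost in edges of a single vertex of unbounded degree.

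\section{Preliminaries}
\label{sec_prel}

We collect our notation and the results on the Davenport constant that we use.

\subsection{General notation}
We write $\N$ for the positive integers and $[a,b]$ for the set of integers $z$ with $a\le z\le b$. The letter $k$ always denotes an integer with $k\ge 2$, and $C_k$ denotes an additively written cyclic group of order $k$.

\subsection{Graphs and open graphs}
At intermediate stages we need edges with a loose end. An \emph{open graph} $\Gamma=(V,E)$ consists of a finite non-empty set $V$ of vertices and a finite set $E$ of edges. Each edge has either two distinct ends, and is then called a \emph{full edge}, or just one end, and is then called a \emph{half-edge}. Different edges may have the same ends. Thus a graph is an open graph without half-edges. The order of $\Gamma$ is $|V|$.

For $F\subset E$ and $u\in V$, let $\deg_F(u)$ be the number of edges in $F$ having $u$ as an end, and let $\deg(u)=\deg_E(u)$. The notions cycle, girth, and bipartite refer to the full edges only. Two parallel full edges form a cycle of length $2$, so a graph is simple if and only if its girth is at least $3$. By a \emph{colouring} we mean a map $V\to \Z/2\Z$ taking different values at the two ends of each full edge. To \emph{attach} a half-edge to a vertex means to make this vertex its second end.

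\subsection{Sequences}
We follow the conventions of \cite{survey}. A sequence over a finite abelian group $G$ is a finite unordered list $S=g_1\cdots g_N$ of elements of $G$, with repetition allowed, and $N$ is its length. It is \emph{zero-sumfree} if $\sum_{i\in I}g_i\neq 0$ for each non-empty $I\subset[1,N]$. The largest length of a zero-sumfree sequence over $G$ is denoted by $\dav(G)$, and the Davenport constant is $\Dav(G)=\dav(G)+1$.

\begin{thm}
\label{thm_dav}
Let $r\in\N$.
\begin{enumerate}
\item \textup{(Olson \cite{olson})} If $k$ is a prime power, then $\dav(C_k^r)=r(k-1)$.
\item \textup{(Gao, Geroldinger, Wang, and Zeng \cite[Theorem 1.1]{ggwz})} If $k=k_1k_2$ with coprime integers $k_1,k_2>1$, and $R=9(2k+1-k_1-k_2)$, then
\[
\dav(C_k^r)\ge r(k-1)+\left\lfloor\frac{r-1}{R-1}\right\rfloor.
\]
\end{enumerate}
\end{thm}

We need the second part only for $r=R$. It shows that, if $k$ is not a prime power, then for some $r<18k$ there is a zero-sumfree sequence of length $r(k-1)+1$ over $C_k^r$.

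\section{The invariants}
\label{sec_inv}

We introduce the thresholds to be studied, and an auxiliary quantity that keeps track of the number of edges in our constructions.

\begin{df}
Let $\Gamma=(V,E)$ be an open graph and let $g\ge 3$ be an integer.
\begin{enumerate}
\item A set $F\subset E$ is \emph{$k$-divisible} if $k\mid \deg_F(u)$ for each $u\in V$. We call $\Gamma$ \emph{$k$-free} if the empty set is its only $k$-divisible set.
\item The \emph{excess} of $\Gamma$ is $\exc(\Gamma)=|E|-(k-1)|V|$.
\item Let $\rho(k)$ be the supremum of the average degrees of the graphs with maximum degree at most $2k-1$ and without $k$-regular subgraph. Let $\rho_g(k)$ be the same supremum, restricted to bipartite graphs of girth at least $g$.
\end{enumerate}
\end{df}

So $(\mathrm{A}_k)$ states that $\rho(k)\le 2k-2$, and clearly $\rho_g(k)\le\rho(k)$. The average degree of a graph $\Gamma$ of order $n$ is $2k-2+2\exc(\Gamma)/n$.

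For an open graph $\Gamma=(V,E)$, let $(b_u)_{u\in V}$ be a basis of $C_k^{|V|}$. Let $S(\Gamma)$ be the sequence that has a term $b_u+b_w$ for each full edge with ends $u,w$, and a term $b_u$ for each half-edge with end $u$. The next lemma contains the argument of \cite{afk}.

\begin{lem}
\label{lem_basic}
\mbox{}
\begin{enumerate}
\item An open graph $\Gamma$ is $k$-free if and only if $S(\Gamma)$ is zero-sumfree.
\item A graph of maximum degree at most $2k-1$ is $k$-free if and only if it has no $k$-regular subgraph.
\item If $k$ is a prime power, then $\rho(k)=2k-2$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The terms belonging to a set $F$ of edges have sum $\sum_{u}\deg_F(u)b_u$.

\noindent
2. The only multiples of $k$ in $[0,2k-1]$ are $0$ and $k$.

\noindent
3. By part 1 and Theorem \ref{thm_dav}, a $k$-free graph of order $n$ has at most $n(k-1)$ edges. So $\rho(k)\le 2k-2$ by part 2. Conversely, consider a path on $n$ vertices with each edge taken $k-1$ times. For a non-empty set $F$ of its edges, the first vertex $u$ met by $F$ has $\deg_F(u)\in[1,k-1]$. Hence this graph is $k$-free, and its average degree tends to $2k-2$.
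\end{proof}

We assemble $k$-free open graphs from smaller ones by means of the following observation.

\begin{lem}
\label{lem_attach}
Let $\Gamma_1$ and $\Gamma_2$ be disjoint $k$-free open graphs. Let $\Gamma$ arise from their union by attaching some, possibly none, of the half-edges of $\Gamma_1$ to vertices of $\Gamma_2$. Then $\Gamma$ is $k$-free and $\exc(\Gamma)=\exc(\Gamma_1)+\exc(\Gamma_2)$.
\end{lem}
\begin{proof}
Let $F$ be $k$-divisible in $\Gamma$, and let $F_i$ be the set of those edges of $F$ that come from $\Gamma_i$. No edge of $\Gamma_2$ has an end in $\Gamma_1$. So $F_1$ is $k$-divisible in $\Gamma_1$, and hence empty. Then $F_2$ is $k$-divisible in $\Gamma_2$, and hence empty too. Attaching changes neither the number of vertices nor the number of edges.
\end{proof}

\section{A general construction}
\label{sec_construction}

In this section we show that, as far as the excess is concerned, open graphs of maximum degree at most $2k-1$ do as well as arbitrary sequences. No arithmetic condition on $k$ is needed here.

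\begin{thm}
\label{thm_general}
Let $k\ge 3$ and $r,N,t\in\N$. Suppose there is a zero-sumfree sequence of length $N$ over $C_k^r$. Then there is a $k$-free bipartite open graph $\Gamma$ with
\[
\exc(\Gamma)=N-r(k-1)
\]
that has maximum degree at most $2k-1$, girth at least $4t+2$, and order at most $4rNk(1+2tk)$. Moreover, $\Gamma$ has a half-edge, and at least half of its vertices have degree $k$.
\end{thm}

The proof has two steps. The first one realizes the sequence by an open graph with small degrees but many parallel edges. It uses vertices of degree $k$ to copy a choice from one edge to another, as is customary in hardness proofs for regular subgraphs (see, e.g., \cite{plesnik}). It also uses edges of multiplicity $k-1$, which occur in the extremal examples of \cite{afk}.

\begin{pro}
\label{pro_paths}
Let $k\ge 3$ and $r,N\in\N$, and let $S=g_1\cdots g_N$ be a zero-sumfree sequence over $C_k^r$. Then there is a $k$-free bipartite open graph of order $4rNk$, excess $N-r(k-1)$, and maximum degree at most $2k-1$, in which at least half of the vertices have degree $k$.
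\end{pro}
\begin{proof}
Let $(e_1,\dots,e_r)$ be a basis of $C_k^r$, and write $g_i=\sum_{j=1}^r a_{ij}e_j$ with $a_{ij}\in[0,k-1]$. We build an open graph $\Gamma_0$ from four kinds of pieces.
\begin{itemize}
\item For each $i\in[1,N]$, we take a path $X_i$ with vertices $x_{i,1},\dots,x_{i,2rk}$, where consecutive vertices are joined by one edge.
\item For each $j\in[1,r]$, we take a path $Y_j$ with vertices $y_{j,1},\dots,y_{j,2Nk}$, where consecutive vertices are joined by $k-1$ parallel edges.
\item For all $i$ and $j$, and each $c\in[1,a_{ij}]$, we join
\[
x_{i,\,2(j-1)k+2c-1}\quad\text{and}\quad y_{j,\,2(i-1)k+2c-1}
\]
by an edge, called a \emph{link}. There are thus $a_{ij}$ links between $X_i$ and $Y_j$. Each vertex is an end of at most one link, and both ends of a link have odd second index.
\item So far, each vertex of $X_i$ has degree at most $3\le k$. We add half-edges at each such vertex until its degree is exactly $k$.
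\end{itemize}

The order of $\Gamma_0$ is $4rNk$. Half of the vertices lie on the $X_i$ and have degree $k$. The vertices of the $Y_j$ have degree at most $2(k-1)+1$. Giving $x_{i,s}$ the colour $s$ and $y_{j,s}$ the colour $s+1$, modulo $2$, defines a colouring.

We count the edges. The number of edges with an end in $X_i$ is
\[
2rk\cdot k-(2rk-1)=(k-1)\cdot 2rk+1,
\]
and no edge meets two different $X_i$. Each remaining edge lies in some $Y_j$, and $Y_j$ has $(k-1)\cdot 2Nk-(k-1)$ edges. Summing over $i$ and $j$ gives $\exc(\Gamma_0)=N-r(k-1)$.

It remains to show that $\Gamma_0$ is $k$-free. Let $F$ be $k$-divisible. At a vertex of degree $k$, the set $F$ contains all edges or none. As $X_i$ is connected, $F$ contains all edges with an end in $X_i$ or none of them. Let $I$ be the set of those $i$ for which the former holds.

Let $j\in[1,r]$, and consider the alternating sum of $\deg_F$ along $Y_j$. Each edge of $Y_j$ contributes $0$ to it, and each link in $F$ with an end in $Y_j$ contributes $1$. Hence
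\[
\sum_{i\in I}a_{ij}=\sum_{s=1}^{2Nk}(-1)^{s+1}\deg_F(y_{j,s})\equiv 0 \pmod k .
\]
This holds for each $j$, so $\sum_{i\in I}g_i=0$. Since $S$ is zero-sumfree, $I$ is empty, and $F$ consists of edges of the $Y_j$ only. If $F$ contained an edge of $Y_j$, then the first vertex $u$ of $Y_j$ met by $F$ would have $\deg_F(u)\in[1,k-1]$. Thus $F$ is empty.
\end{proof}

The second step removes the parallel edges, that is, repeated terms of $S(\Gamma_0)$. We use a device of Ordaz, Philipp, Santos, and Schmid \cite[Section 4]{opss} for lowering multiplicities: one adjoins a cyclic component and exchanges a repeated term for terms from one coset that have the same sum. In our setting, $b_u+b_w$ is exchanged for the $k$ terms $(b_z+b_u)(b_z+b_w)b_z^{k-2}$, where $z$ is a new vertex.

\begin{lem}
\label{lem_subdiv}
Let $\Gamma$ be a $k$-free open graph and $e$ a full edge with ends $u,w$. Let $\Gamma'$ arise by deleting $e$ and adding a new vertex $z$, the two edges $uz$ and $zw$, and $k-2$ half-edges at $z$. Then $\Gamma'$ is $k$-free and $\exc(\Gamma')=\exc(\Gamma)$. The vertex $z$ has degree $k$, and all other degrees are unchanged.
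\end{lem}
\begin{proof}
We gain one vertex and $k-1$ edges. A $k$-divisible set of $\Gamma'$ contains all or none of the $k$ edges at $z$. In the former case we replace them by $e$. In either case, a non-empty $k$-divisible set of $\Gamma'$ would yield one of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $\Gamma_0$ be given by Proposition \ref{pro_paths}. By repeated use of Lemma \ref{lem_subdiv}, we replace each full edge of $\Gamma_0$ by a path of length $2t+1$ whose inner vertices carry $k-2\ge 1$ half-edges each. The resulting open graph $\Gamma$ is $k$-free and has the same excess as $\Gamma_0$. The lengths of the cycles are multiplied by $2t+1$, so $\Gamma$ is bipartite and has girth at least $2(2t+1)$. All new vertices have degree $k$. Finally, $\Gamma_0$ has $4rNk$ vertices, each of degree less than $2k$, and hence at most $k\cdot 4rNk$ full edges. Each of them gives rise to $2t$ new vertices.
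\end{proof}

\section{Graphs of large girth}
\label{sec_girth}

We now prove our main result.

\begin{thm}
\label{thm_girth}
Suppose $k$ is not a prime power, and let $g\ge 3$ be an integer. For each sufficiently large $n$, there is a bipartite graph of order $n$ with girth at least $g$, maximum degree $2k-1$, and average degree greater than
\[
2k-2+\frac{1}{500\,g\,k^5}
\]
that has no $k$-regular subgraph. Moreover, the number of its vertices of degree less than $2k-3$ is bounded in terms of $k$ and $g$.
\end{thm}

We fix some notation for this section and the next. Suppose $k$ is not a prime power, so $k\ge 6$, and let $t\in\N$. By Theorem \ref{thm_dav}, we can apply Theorem \ref{thm_general} with some $r<18k$ and $N=r(k-1)+1<18k^2$. Let $\Gamma=(V,E)$ be the resulting open graph and let $v=|V|$. Then
\begin{equation}
\label{eq_order}
\exc(\Gamma)=1\qquad\text{and}\qquad v\le 1296\,k^4(1+2tk).
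\end{equation}
Let $\chi$ be a colouring of $\Gamma$, let $H\neq\emptyset$ be its set of half-edges, and let $\alpha(h)$ be the end of $h\in H$.

Deleting the half-edges would destroy the positive excess. Instead, we attach them to further copies of $\Gamma$. The following lemma shows that there is room for this.

\begin{lem}
\label{lem_ports}
There is a map $\beta\colon H\to V$ such that
\[
\lambda(u):=\deg(u)+|\beta^{-1}(u)|\in[2k-3,2k-1]\quad\text{for each } u\in V.
\]
\end{lem}
\begin{proof}
Give each vertex $u$ the initial load $\deg(u)$. We treat the half-edges one at a time, choose as $\beta(h)$ a vertex whose current load is least, and raise that load by one. The final loads are the $\lambda(u)$, and by \eqref{eq_order}
\begin{equation}
\label{eq_load}
\sum_{u\in V}\lambda(u)=2|E|=(2k-2)v+2\le(2k-1)v.
\end{equation}
Before each step the total load is thus less than $(2k-1)v$, so the chosen vertex has load at most $2k-2$. Hence no load ever exceeds $2k-1$.

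Assume that $\lambda(u)\le 2k-4$ for some $u$. Then each chosen vertex had load at most $2k-4$ when it was chosen. So each vertex of degree $k$ has final load at most $2k-3$. These are at least half of all vertices, and the others have final load at most $2k-1$. The total load is then at most $(2k-2)v$, which contradicts \eqref{eq_load}.
\end{proof}

Fix such a map $\beta$. Let $Q$ be a finite, multiplicatively written, and not necessarily abelian group. Suppose we are given a homomorphism $\theta\colon Q\to\Z/2\Z$ and elements $q_h\in Q$, for $h\in H$, such that
\begin{equation}
\label{eq_parity}
\theta(q_h)=\chi(\alpha(h))+\chi(\beta(h))+1.
\end{equation}
For $L\ge 2$, we define an open graph $\Gamma_L$ on $V\times Q\times[1,L]$. We put a copy of $\Gamma$ on $V\times\{q\}\times\{\ell\}$ for each pair $(q,\ell)$, and call $\ell$ its \emph{level}. Then, for $\ell<L$, we attach the half-edge $h$ of the copy $(q,\ell)$ to the vertex $(\beta(h),qq_h,\ell+1)$. We call the resulting edge an \emph{$h$-edge}. Each copy below level $L$ has exactly one $h$-edge to the next level, and each copy above level $1$ has exactly one $h$-edge to the previous level.

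\begin{pro}
\label{pro_stack}
The open graph $\Gamma_L$ has the following properties.
\begin{enumerate}
\item It is $k$-free, and it has order $v|Q|L$, excess $|Q|L$, and $|H||Q|$ half-edges.
\item The degree of $(u,q,\ell)$ is $\deg(u)$ for $\ell=1$, and it is $\lambda(u)$ for $\ell\ge 2$.
\item The map $(u,q,\ell)\mapsto\chi(u)+\theta(q)$ is a colouring.
\item Suppose that $4t+2\ge g$, and that no non-empty reduced word of length less than $g$ in the free group on $H$ is sent to $1$ by $h\mapsto q_h$. Then $\Gamma_L$ has girth at least $g$.
\end{enumerate}
\end{pro}
\begin{proof}
1. We add the copies one at a time, in order of non-decreasing level, and apply Lemma \ref{lem_attach}. Only the half-edges on level $L$ are left unattached.

\noindent
2. For $\ell\ge 2$ and each $h\in\beta^{-1}(u)$, the vertex $(u,q,\ell)$ receives one $h$-edge, namely from the copy $(qq_h^{-1},\ell-1)$. It receives no other new edge.

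\noindent
3. For the edges inside a copy the condition is clear, and for the $h$-edges it is \eqref{eq_parity}.

\noindent
4. A cycle inside a copy has length at least $4t+2$. Now traverse any other cycle. We write down the letter $h$ when we pass along an $h$-edge to the next level, and $h^{-1}$ when we pass along an $h$-edge to the previous level. This gives a non-empty word. It is sent to $1$, as the cycle returns to the copy in which it started. If the word contained $hh^{-1}$ or $h^{-1}h$, then the cycle would leave some copy along the very edge by which it had entered, which is impossible. So the word is reduced, and its length is at least $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_girth}]
Let $t=\lceil (g-2)/4\rceil$. Then $4t+2\ge g$ and $1\le t\le (g+1)/4\le g/3$. Since $gk\ge 18$, we have $1+2tk\le 13gk/18$, and \eqref{eq_order} gives
\begin{equation}
\label{eq_v}
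v\le 936\,g\,k^5.
\end{equation}

We choose $Q$ as in the standard construction of covers with large girth. Free groups are residually finite. Hence there is a homomorphism $\psi$ from the free group on $H$ to a finite group $Q_0$ that sends none of the finitely many non-empty reduced words of length less than $g$ to $1$. Let $Q=Q_0\times\Z/2\Z$, let $\theta$ be the second projection, and let $q_h$ be the element with first coordinate $\psi(h)$ that satisfies \eqref{eq_parity}. All these choices depend on $k$ and $g$ only.

For large $n$, let $L=\lfloor n/(v|Q|)\rfloor$. We delete the half-edges of $\Gamma_L$ and add fewer than $v|Q|$ isolated vertices, to get a graph $\Omega_n$ of order $n$. Both operations preserve $k$-freeness. By Proposition \ref{pro_stack} and Lemma \ref{lem_ports}, the graph $\Omega_n$ is $k$-free and bipartite, its girth is at least $g$, and its maximum degree is at most $2k-1$. In particular, it has no $k$-regular subgraph. All vertices on the levels $2,\dots,L-1$ have degree at least $2k-3$, and there are fewer than $3v|Q|$ other vertices.

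Finally, $\exc(\Omega_n)=|Q|L+O(1)=n/v+O(1)$, with implied constants depending on $k$ and $g$ only. So, as $n\to\infty$, the average degree of $\Omega_n$ tends to
\[
2k-2+\frac 2v\ge 2k-2+\frac{1}{468\,g\,k^5},
\]
where we used \eqref{eq_v}. This gives the stated bound for large $n$, and that bound forces the maximum degree to equal $2k-1$.
\end{proof}

The answer to Alon's question follows at once.

\begin{co}
\label{co_char}
For $k\ge 2$ the following statements are equivalent.
\begin{enumerate}
\item The integer $k$ is a prime power.
\item The assertion $(\mathrm{A}_k)$ holds, that is, $\rho(k)\le 2k-2$.
\item The assertion $(\mathrm{A}_k)$ holds for simple graphs.
\item We have $\rho_g(k)\le 2k-2$ for some $g\ge 3$.
\end{enumerate}
\end{co}
\begin{proof}
By Lemma \ref{lem_basic}, the first statement implies the second. Trivially, the second implies the third, and the third implies the fourth. By Theorem \ref{thm_girth}, the fourth implies the first.
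\end{proof}

\begin{rem}
By K\H{o}nig's theorem, a regular bipartite graph is a disjoint union of perfect matchings. So the graphs of Theorem \ref{thm_girth} have no $m$-regular subgraph for any $m\ge k$.
\end{rem}

\section{Graphs with three consecutive degrees}
\label{sec_three}

The graphs of Theorem \ref{thm_girth} have a bounded number of vertices of small degree. If parallel edges are allowed, then this number can be lowered to two, and for odd $k$ to zero.

\begin{thm}
\label{thm_three}
Suppose $k$ is not a prime power. Each of the following classes contains arbitrarily large graphs that have average degree greater than $2k-2+1/(1500\,k^5)$ and no $k$-regular subgraph.
\begin{enumerate}
\item The bipartite graphs in which two vertices have degree $k-1$ and all other degrees lie in $[2k-3,2k-1]$.
\item If $k$ is odd, the graphs in which all degrees lie in $[2k-3,2k-1]$.
\end{enumerate}
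\end{thm}

We need a supply of half-edges to raise the degrees on the first level of $\Gamma_L$. By the colour of a half-edge we mean the colour of its end.

\begin{lem}
\label{lem_source}
Let $k\ge 3$ and let $s\ge k-1$ be an integer. There is a $k$-free open graph $\Lambda_s$, together with a colouring, that has exactly $s$ half-edges of each colour, in which two vertices $a,a'$ of colour $0$ have degree $k-1$ and all other vertices have degree $2k-3$ or $2k-2$.
\end{lem}
\begin{proof}
Call a single vertex with $k-1$ half-edges a \emph{star}. A star is $k$-free. For a colour $c$ and $j\in\{k-2,k-1\}$, let $T(j,c)$ be the operation that adds a star of colour $c+1$ and attaches $j$ existing half-edges of colour $c$ to its vertex. By Lemma \ref{lem_attach}, this preserves $k$-freeness. The new vertex has degree $j+k-1\in\{2k-3,2k-2\}$, and the other degrees do not change.

We start with two stars of colour $0$, with vertices $a$ and $a'$, and apply $T(k-1,0)$. This gives $\Lambda_{k-1}$. Applying $T(k-2,c)$ and then $T(k-1,c+1)$ raises the number of half-edges of colour $c$ by one, and leaves the number of those of colour $c+1$ unchanged. Doing this once for each colour turns $\Lambda_s$ into $\Lambda_{s+1}$.
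\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}]
1. We use the notation of Section \ref{sec_girth} with $t=1$, so that $v\le 2808\,k^5$ by \eqref{eq_order}. Let $Q$ be the direct product of a cyclic group of order $2k-2$ and $\Z/2\Z$, let $\theta$ be the second projection, and choose any elements $q_h$ satisfying \eqref{eq_parity}. Let $s=(2k-2)|H|$, and colour $\Gamma_L$ as in Proposition \ref{pro_stack}.

The map $\theta$ takes each value $2k-2$ times. So, for each colour, there are exactly $s$ pairs $(h,q)\in H\times Q$ for which the vertex $(\beta(h),q,1)$ has this colour. For each pair $(h,q)$, we attach to $(\beta(h),q,1)$ one half-edge of $\Lambda_s$ of the opposite colour. This uses each half-edge of $\Lambda_s$ once. Afterwards each vertex $(u,q,\ell)$, including those on level $1$, has degree $\lambda(u)$.

Likewise, $\Gamma_L$ has exactly $s$ half-edges of each colour. We split them into $2|H|$ sets, each consisting of $2k-2$ half-edges of one colour, and attach each set to a new isolated vertex of the opposite colour.

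The result is a bipartite graph $B_L$, and it is $k$-free by Lemma \ref{lem_attach}. The vertices $a$ and $a'$ have degree $k-1$, and all other degrees lie in $[2k-3,2k-1]$. The order of $B_L$ is $v|Q|L+O(1)$ and its excess is $|Q|L+O(1)$, with implied constants independent of $L$. So its average degree tends to $2k-2+2/v\ge 2k-2+1/(1404\,k^5)$ as $L\to\infty$.

\noindent
2. We add to $B_L$ a further $k-1$ parallel edges joining $a$ and $a'$. These two vertices now have degree $2k-2$, and the average degree has increased. Let $F$ be a $k$-divisible set of the new graph, and suppose it contains $j$ of the added edges. Each edge of $B_L$ has one end of each colour, while $a$ and $a'$ both have colour $0$. Hence
\[
2j=\sum_{u\text{ of colour }0}\deg_F(u)-\sum_{u\text{ of colour }1}\deg_F(u)\equiv 0\pmod k.
\]
As $k$ is odd and $j\in[0,k-1]$, we get $j=0$. Thus $F$ is $k$-divisible in $B_L$, and so it is empty.
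\end{proof}

\section{The order of the examples, and discussion}
\label{sec_disc}

Simple counterexamples to $(\mathrm{A}_k)$ exist with order polynomial in $k$. For $g=3$, one can take as $Q_0$ the additive group $\Z/(2|H|+1)\Z$ and let $\psi$ send the half-edges to $1,\dots,|H|$. With $L=|H|+1$, the excess of $\Gamma_L$ is still positive after the deletion of its half-edges. Since $v=O(k^5)$ and $|H|\le kv$, this graph has order $O(k^{17})$.

On the other hand, the order cannot stay bounded. By \cite[Theorem 1.2]{ggwz}, for each fixed $n\ge 3$ one has $\dav(C_k^n)=n(k-1)$ for all sufficiently large $k$. By Lemma \ref{lem_basic}, the least order of a counterexample to $(\mathrm{A}_k)$ therefore tends to infinity with $k$.

Two questions are not settled here. First, for $k$ not a prime power, we know only that
\[
2k-2+\frac{1}{1500\,k^5}<\rho(k)\le 2k-1.
\]
We made no attempt to optimize the exponent $5$, and we do not know whether $\rho(k)-(2k-2)$ tends to $0$. Second, one may restrict $(\mathrm{A}_k)$ to graphs in which each degree is $2k-2$ or $2k-1$, which are almost regular in the sense of \cite{afk}. Theorem \ref{thm_three} shows that, for odd $k$, the prime power hypothesis is necessary as soon as the degree $2k-3$ is admitted as well. We do not know whether it is necessary without this third degree.

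\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem{afk}
N.~Alon, S.~Friedland, and G.~Kalai, \emph{Regular subgraphs of almost regular graphs}, J. Combin. Theory Ser. B \textbf{37} (1984), 79--91.

\bibitem{div}
\emph{Counterexamples to the Alon--Friedland--Kalai conjecture}, preprint (2026), arXiv:2612.06621.

\bibitem{survey}
W.~Gao and A.~Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{ggwz}
W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, preprint (2026), arXiv:2611.24775.

\bibitem{js}
O.~Janzer and B.~Sudakov, \emph{Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs}, Forum Math. Pi \textbf{11} (2023), e19.

\bibitem{olson}
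J.~E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{opss}
O.~Ordaz, A.~Philipp, I.~Santos, and W.~A. Schmid, \emph{On the Olson and the Strong Davenport constants}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 715--750.

\bibitem{plesnik}
J.~Plesn\'{\i}k, \emph{A note on the complexity of finding regular subgraphs}, Discrete Math. \textbf{49} (1984), 161--167.

\bibitem{pyber}
L.~Pyber, \emph{Regular subgraphs of dense graphs}, Combinatorica \textbf{5} (1985), 347--349.

\bibitem{tash}
V.~A. Tashkinov, \emph{Regular subgraphs of regular graphs}, Soviet Math. Dokl. \textbf{26} (1982), 37--38.

\end{thebibliography}

\end{document}
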